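# The Laplacian pinning and wetting transitions without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Deuschel determined the order of the pinning and wetting transitions of a (1+1)-dimensional field with Laplacian interaction, for step laws with mean zero and finite variance. We remove the moment assumptions and find the sharp critical asymptotics of both free energies. No symmetry, convexity or tail regularity is assumed. The wetting transition is always of first order. The pinning transition can be of first or second order, and an explicit integral test decides which. In the finite-variance case we also prove two conjectures of Caravenna and Deuschel on the wetting model.

## 1. Introduction

Let $f=e^{-V}$ be a probability density on $\mathbb R$, and write $\Delta\varphi_i=\varphi_{i+1}+\varphi_{i-1}-2\varphi_i$. Put $\Omega^{\rm p}=\mathbb R$ (pinning) and $\Omega^{\rm w}=[0,\infty)$ (wetting). For $a\in\{\mathrm p,\mathrm w\}$ and $\varepsilon\ge0$, define
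$$
Z_N^a(\varepsilon)=\int\prod_{i=0}^{N}f(\Delta\varphi_i)\prod_{i=1}^{N-1}\big(\varepsilon\delta_0(d\varphi_i)+\mathbf 1_{\Omega^a}(\varphi_i)\,d\varphi_i\big),
$$
with $\varphi_{-1}=\varphi_0=\varphi_N=\varphi_{N+1}=0$. Let $\mathbb P^a_{\varepsilon,N}$ be the associated probability measure, and let $\ell_N=\#\{1\le i<N:\varphi_i=0\}$. The free energy is $F^a(\varepsilon)=\lim_N N^{-1}\log Z_N^a(\varepsilon)$.

### Previous results

Caravenna and Deuschel [2] assume:

**(CD)** $f$ is bounded and continuous, $f(0)>0$, and $f$ has mean zero and finite variance.

They prove that there are critical points $0<\varepsilon_c^{\rm p}<\varepsilon_c^{\rm w}<\infty$, that the wetting transition is of first order, and that the pinning transition is of second order, with $F^{\rm p}(\varepsilon_c^{\rm p}+\delta)\ge c\delta/\log(1/\delta)$. Within the finite-variance setting, Huang [7, Proposition 1.2] sharpened this bound to an asymptotic equivalence. I know of no result on these transitions beyond finite variance.

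The paper [2] also makes two conjectures about the wall.

* The integrated random walk bridge of length $N$ should stay nonnegative with probability of order $N^{-1/2}$ [2, (1.22)]. Aurzada, Dereich and Lifshits [1] proved this for simple random walk. Denisov and Wachtel [5, §1.3] give exact asymptotics for aperiodic integer-valued steps with a moment of order greater than two. Without the bridge conditioning, Dembo, Ding and Gao [4] obtained the order $N^{-1/4}$ under finite variance.
* For $\varepsilon<\varepsilon_c^{\rm w}$, all contacts should lie at bounded distance from the endpoints [2, after (1.20)]. The pinning analogue is [3, Theorem 1.3]. The wetting model is excluded there [3, Remark 1.1].

### New results

Our standing assumption is:

**(A)** $f$ is a bounded continuous probability density, $f(0)>0$, and $\int e^{\theta x}f(x)\,dx\in[1,\infty]$ for every $\theta\in\mathbb R$.

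The last condition holds if $f$ is centred, or symmetric, or has no finite exponential moments. In particular (CD) implies (A).

This condition is a normalisation. Since $\sum_{i=0}^N\Delta\varphi_i=0$, adding an affine function to $V$ does not change $\mathbb P^a_{\varepsilon,N}$. Tilting $f$ by the minimiser of its Laplace transform produces the required inequality. One need only check that the tilted density is still bounded, which is automatic if $f$ is monotone near $\pm\infty$.

Let $X$ have density $f$, and put $X^{[x]}=\max(-x,\min(X,x))$. Define
$$
s(x)=\mathbb E\big[(X^{[x]})^2\big],\qquad m(x)=\mathbb E X^{[x]},\qquad H(x)=s(x)+x|m(x)|,
$$
$$
I(R)=\int_1^R\frac{dx}{xH(x)} .
$$
The function $H(x)/x^2$ is a version of Pruitt's function [9].

**Theorem 1.** *Assume (A). Then both free energies exist, and the following hold.*

1. *There are critical points $0<\varepsilon_c^{\rm p}<\varepsilon_c^{\rm w}<\infty$. The function $F^a$ vanishes on $[0,\varepsilon_c^a]$ and is positive and real analytic on $(\varepsilon_c^a,\infty)$. As $\varepsilon\to\infty$, $F^a(\varepsilon)=\log\varepsilon+O(1)$.*
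2. *There are constants $\kappa_{\rm w},\kappa_{\rm p}\in(0,\infty)$ such that, as $\delta\downarrow0$,*
$$
F^{\rm w}(\varepsilon_c^{\rm w}+\delta)\sim\kappa_{\rm w}\,\delta,\qquad
F^{\rm p}(\varepsilon_c^{\rm p}+\delta)\sim\kappa_{\rm p}\,\frac{\delta}{I(\delta^{-1/2})}.
$$
3. *$F^{\rm p}$ is differentiable at $\varepsilon_c^{\rm p}$ if and only if $I(\infty)=\infty$. This happens if and only if the planar random walk with step density $f(x)f(y)$ is recurrent.*
4. *Under $\mathbb P^a_{\varepsilon_c^a,N}$, the contact fraction $\ell_N/N$ converges in probability to $\varepsilon_c^a\,(F^a)'_+(\varepsilon_c^a)$.*

Under (CD), $H(x)\to\operatorname{Var}X$, and we recover the results on the transitions quoted above. Outside (CD), new behaviour appears. For $V(x)=\beta\log(1+x^2)+\text{const}$, Theorem 1 gives
$$
F^{\rm p}(\varepsilon_c^{\rm p}+\delta)\sim c_\beta\times
\begin{cases}
\delta/\log(1/\delta),&\beta>3/2,\\
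\delta/\log\log(1/\delta),&\beta=3/2,\\
\delta,&1/2<\beta<3/2.
\end{cases}
$$
The pinning transition is also of first order whenever $f$ satisfies (A) and has a finite nonzero mean.

The second theorem proves both conjectures under the original hypotheses of [2].

**Theorem 2.** *Assume (CD). For every $\varepsilon\in[0,\varepsilon_c^{\rm w})$ we have $Z_N^{\rm w}(\varepsilon)\asymp N^{-5/2}$ and*
$$
\lim_{L\to\infty}\limsup_{N\to\infty}\mathbb P^{\rm w}_{\varepsilon,N}\big(\varphi_i=0\text{ for some }L\le i\le N-L\big)=0 .
$$
*Moreover, $\mathbb P^{\rm p}_{0,N}(\varphi_1,\dots,\varphi_{N-1}\ge0)\asymp N^{-1/2}$.*

We use the transfer operator and the renewal at double zeros introduced in [2]. The main difficulty is that, under (A), the underlying walk need not have any scaling limit. We show that the scales at which it is not approximately a centred Gaussian walk make a finite total contribution to the sum that governs the transition.

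**Notation.** Constants $c,C\in(0,\infty)$ may depend on $f$ and may change from line to line. Let $X_0,X_1,\dots$ be independent copies of $X$. Put $S_n=X_1+\dots+X_n$, $A_n=S_1+\dots+S_n$ and $\xi(t)=\mathbb Ee^{itX}$. Finally, put
$$
d(x)=x|m(x)|,\qquad u(x)=x^2\,\mathbb P(|X|>x).
$$
For $x\ge1$ we have $0<s(1)\le s(x)\le x^2$, $u(x)\le s(x)$ and $d(x)\le x^2$.

## 2. Density estimates

**Lemma 3.** *For $x\ge1$ and $|t|\le1/x$,*
$$
1-|\xi(t)|^2\ge c\,t^2\big(s(x)-u(x)\big).\tag{1}
$$
*For $n\ge6$ and $M\ge0$,*
$$
\int_{|t|\ge M/\sqrt n}|\xi(t)|^{n/3}\,dt\le \frac{C\,(e^{-cM^2}+e^{-cn})}{\sqrt{n\,s(\sqrt n)}}.\tag{2}
$$

*Proof.* Let $\tilde X=X-X'$, where $X'$ is an independent copy of $X$. Then $1-|\xi(t)|^2=\mathbb E(1-\cos t\tilde X)$. Given $X$, with probability at least $c$ the variable $X'$ lies in $[-1,1]$ and has the opposite sign. In that case $|X|\le|\tilde X|\le|X|+1$. Since $s(x)-u(x)=\mathbb E[X^2;|X|\le x]$, this proves (1). It also gives
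$$
q:=\mathbb E\min(1,\tilde X^2/n)\ge c\,s(\sqrt n)/n .
$$

For (2) we use Esseen's argument for concentration functions [6]. Let $\nu(dy)=q^{-1}\min(1,y^2/n)\,\mathbb P(\tilde X\in dy)$, a probability measure. We have $1-\cos ty\ge cy^2\operatorname{dist}(t,2\pi\mathbb Z/y)^2$, so Jensen's inequality gives
$$
|\xi(t)|^{n/6}\le\int\exp\big(-cnq\max(n,y^2)\operatorname{dist}(t,2\pi\mathbb Z/y)^2\big)\,\nu(dy).
$$
An interval $J$ of length $n^{-1/2}$ meets at most $C\max(\sqrt n,|y|)/\sqrt n$ periods of the integrand. The integral over one period is at most $C/(\sqrt{nq}\max(\sqrt n,|y|))$. Hence
$$
\int_J|\xi|^{n/6}\le C\big(n\,s(\sqrt n)\big)^{-1/2}.
$$
On $[-1,1]$, the remaining factor $|\xi(t)|^{n/6}$ is at most $e^{-cnt^2}$, by (1) with $x=1$. Summing over intervals handles $|t|\le1$.

The region $|t|>1$ contributes at most $Ce^{-cn}$, because $\sup_{|t|>1}|\xi(t)|<1$ and $\xi\in L^2$. This suffices, since $n\,s(\sqrt n)\le n^2$. ∎

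For $n\ge2$, put
$$
W_n=\sum_{k=0}^{n-1}X_k\,\big(1-\tfrac kn,\ \tfrac kn\big).
$$
This vector has the bounded continuous density
$$
p_n(z)=n\int\prod_{k=0}^{n-1}f(x_k)\,dx_2\cdots dx_{n-1},\tag{3}
$$
where $x_0,x_1$ are determined by $\sum_kx_k(1-k/n,k/n)=z$. Its characteristic function at $t=(t',t'')$ is $\Phi_n(t)=\prod_k\xi(t_k)$, where $t_k=(1-k/n)t'+(k/n)t''$.

Let $h=\lfloor n/2\rfloor$. For $0\le k<h$, the linear map $t\mapsto(t_k,t_{k+h})$ has entries in $[0,1]$ and determinant $h/n\ge1/3$. Hölder's inequality over these $h$ pairs gives, for $n\ge6$ and $r\ge0$,
$$
\int_{|t|_\infty\ge6r}|\Phi_n(t)|\,dt\le6\int_{\mathbb R}|\xi|^{n/3}\int_{|t|\ge r}|\xi|^{n/3}.\tag{4}
$$
Fourier inversion, (2) and (4) now give
$$
p_n(z)\le\frac{C}{n\,s(\sqrt n)}\le\frac Cn,\qquad
|p_n(z)-p_n(z')|\le\frac{C|z-z'|}{n^{3/2}}+Ce^{-cn}.\tag{5}
$$
For the second bound, use $\int_{|t|_\infty\le6}|t||\Phi_n|\le Cn^{-3/2}$ and $\int_{|t|_\infty>6}|\Phi_n|\le Ce^{-cn}$.

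Each coordinate of $W_n$ has at least $h$ coefficients that are at least $1/2$. By Hölder's inequality, its density is bounded by $C\int|\xi|^{n/3}$. Thus
$$
\sup_x\int p_n(x,y)\,dy+\sup_y\int p_n(x,y)\,dx\le Cn^{-1/2}.\tag{6}
$$
Here Fatou's lemma extends the bound from almost every line to every line. Since $f$ is bounded, (5) and (6) also hold for $2\le n<6$.

## 3. Summing over scales

The aim of this section is the following estimate.

**Proposition 4.** *Let $G_T(z)=\sum_{2\le n\le T}p_n(z)$. Then*
$$
\sup_zG_T(z)\le C\big(1+I(\sqrt T)\big).
$$
*If $I(\infty)=\infty$, then $G_T(z)\sim\frac{2\sqrt3}{\pi}I(\sqrt T)$ as $T\to\infty$, for every $z$.*

Write $H_j=H(2^j)$ and $s_j=s(2^j)$. For $j\ge1$, put $g_j(z)=\sum_{4^j\le n<4^{j+1}}p_n(z)$.

**Lemma 5.** *Uniformly in $z$, we have $g_j(z)\le C/s_j$ and $g_j(z)\le CH_j^{-1/7}$.*

*Proof.* The first bound follows from (5). Put $x=2^j$, $N=x^2$, $s=s(x)$ and $d=d(x)$. If $d\le s$, the first bound implies the second. So assume $d>s$.

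If $k\ge4N/d$, then $k|m(x)|\ge4x$. Truncation at $x$ and Chebyshev's inequality give
$$
\mathbb P(|S_k|\le2x)\le k\,\mathbb P(|X|>x)+\frac{ks}{4x^2}\le\frac{2ks}N .
$$
Let $J$ be an interval of length $2x$. By the strong Markov property, the expected number of visits of $S$ to $J$ during any $M$ consecutive times is at most
$$
\sum_{0\le k<M}\mathbb P(|S_k|\le2x)\le\frac{5N}d+\frac{M^2s}N .
$$
Take $M=\lceil N/\sqrt{sd}\rceil$, and note that $c\le\sqrt{sd}\le N$. Covering $[N,4N)$ by $C\sqrt{sd}$ such windows gives
$$
\sum_{N\le n<4N}\mathbb P(S_n\in J)\le CN\sqrt{s/d}.
$$

The sum of the coordinates of $W_n$ has the law of $S_n$. Average the second bound in (5) over the square of side $rx$ centred at $z$, where $0<r\le1$. With $J$ centred at $z_1+z_2$, this gives
$$
p_n(z)\le\frac{\mathbb P(S_n\in J)}{r^2N}+\frac{Cr}N+Ce^{-cN}.
$$
Choose $r=(s/d)^{1/6}\ge cN^{-1/6}$ and sum over $n$, to get $g_j(z)\le C(s/d)^{1/6}$. Finally,
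$$
\min\{s^{-1},(s/d)^{1/6}\}\le s^{-1/7}(s/d)^{1/7}=d^{-1/7}\le CH_j^{-1/7}.\qquad∎
$$

**Lemma 6.** *The function $H$ is nondecreasing, and*
$$
d(x)+u(x)\le4\big(H(2x)-H(x/2)\big).\tag{7}
$$

*Proof.* The functions $s$ and $m$ are locally Lipschitz. Almost everywhere, $s'(x)=2x\,\mathbb P(|X|>x)$ and $|m'(x)|\le\mathbb P(|X|>x)$. Therefore
$$
H'(x)\ge x\,\mathbb P(|X|>x)+|m(x)| .
$$
This gives $H(x)-H(x/2)\ge\frac38u(x)$. For $y\ge x$ we have $|m(y)|\ge|m(x)|-(y-x)\mathbb P(|X|>x)$, so also $H(2x)-H(x)\ge d(x)-\frac12u(x)$. These two inequalities imply (7). ∎

Define the *level* of $j$ by $k_j=\lfloor\log_2(H_j/H_0)\rfloor\ge0$. For an integer $L\ge1$, call $j$ **$L$-good** if
$$
j\ge L\quad\text{and}\quad H_{j+k_j+L}\le(1+1/L)\,H_{j-L}.
$$
Otherwise call $j$ **$L$-bad**. If $j$ is $L$-good, Lemma 6 gives
$$
|H(x)-H_j|\le\frac{H_j}L,\qquad d(x)+u(x)\le\frac{4H_j}L\qquad\text{for }2^{j-L+1}\le x\le2^{j+k_j+L-1}.\tag{8}
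$$
In particular, $s_j\ge H_j/2$ when $j$ is $8$-good.

**Lemma 7.** *For every $L$, $\sum_{j\ L\text{-bad}}H_j^{-1/7}<\infty$.*

*Proof.* The indices of a given level $k$ form an integer interval, possibly empty or infinite, on which $H_j$ varies by a factor of at most $2$. For all but at most $k+2L$ of these indices, the window $[j-L,j+k+L]$ lies inside that interval.

Over the indices whose window lies inside, the sum of $\log(H_{j+k+L}/H_{j-L})$ is at most $(k+2L)\log2$, by telescoping. Each bad one contributes at least $\log(1+1/L)$. So level $k$ contains at most $C_L(k+1)$ bad indices. The lemma follows because $\sum_k(k+1)2^{-k/7}<\infty$. ∎

**Lemma 8.** *Fix $z$. Along any sequence of triples $(L,j,n)$ with $L\to\infty$, $j$ $L$-good and $4^j\le n<4^{j+1}$,*
$$
nH_j\,p_n(z)\to\sqrt3/\pi .
$$

*Proof.* Put $b=\sqrt{nH_j}$, so $b\to\infty$. Both $b$ and $\sqrt n$ lie between $c2^j$ and $C2^{j+k_j}$. Hence, for fixed $r>0$, (8) eventually applies at $x=rb$ and at $x=r\sqrt n$. In particular,
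$$
n\,\mathbb P(|X|>rb)\to0,\qquad n\,m(rb)/b\to0,\qquad n\,s(rb)/b^2\to1 .
$$
Taylor's formula for $X^{[rb]}$ gives
$$
\Big|\xi(t/b)-1-\frac{it\,m(rb)}b+\frac{t^2s(rb)}{2b^2}\Big|\le2\,\mathbb P(|X|>rb)+\frac{r|t|^3s(rb)}{6b^2}.
$$
Multiply by $n$, pass to the limit, and let $r\downarrow0$. We obtain $n(1-\xi(t/b))\to t^2/2$ locally uniformly. Therefore $\Phi_n(t/b)$ converges locally uniformly to the centred Gaussian characteristic function with covariance
$$
\begin{pmatrix}1/3&1/6\\1/6&1/3\end{pmatrix}.
$$
The corresponding density at the origin is $\sqrt3/\pi$.

It remains to control the tails of the Fourier integral. Fix $M\ge1$. By (1) and (8) at $x=\sqrt n/M$, eventually $|\xi(t)|^{n/3}\le e^{-cb^2t^2}$ for $|t|\le M/\sqrt n$, with $c$ independent of $M$. Since $s(\sqrt n)\sim H_j$, (2) gives, for $R\ge0$,
$$
\limsup\ b\int_{|t|\ge R/b}|\xi|^{n/3}\le\int_{|t|\ge R}e^{-ct^2}dt+Ce^{-cM^2}.
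$$
Let $M\to\infty$ and apply (4). It follows that $\limsup\int_{|t|_\infty\ge6R}|\Phi_n(t/b)|\,dt$ tends to zero as $R\to\infty$. We may therefore pass to the limit in
$$
b^2p_n(z)=(2\pi)^{-2}\int e^{-it\cdot z/b}\,\Phi_n(t/b)\,dt.\qquad∎
$$

*Proof of Proposition 4.* By Lemma 5 and the monotonicity of $H$,
$$
G_T(z)=\sum_{j\ge1:\,4^j\le T}g_j(z)+O(1),\qquad
\sum_{j\ge1:\,4^j\le T}\frac1{H_j}=\frac{I(\sqrt T)}{\log2}+O(1).
$$
For fixed $L$, the bad indices contribute $O_L(1)$ to both sums, uniformly in $z$, by Lemmas 5 and 7.

At $8$-good indices, $g_j\le C/s_j\le C/H_j$. This proves the upper bound. By Lemma 8, $H_jg_j(z)\to(\sqrt3/\pi)\log4$ as $L\to\infty$, uniformly over $L$-good $j$. Letting $T\to\infty$ and then $L\to\infty$ proves the asymptotic formula. ∎

**Corollary 9.** *The planar walk with step density $f(x)f(y)$ is recurrent if and only if $I(\infty)=\infty$.*

*Proof.* The proof of Proposition 4 used three properties of $W_n$: the bound (4), the fact that a fixed linear functional of $W_n$ has the law of $S_n$, and the Gaussian limit in Lemma 8.

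The planar walk has all three. Its characteristic function $\xi(t')^n\xi(t'')^n$ satisfies (4), its first coordinate has the law of $S_n$, and the limiting covariance is the identity. So its Green density is bounded if $I(\infty)<\infty$, and everywhere infinite otherwise. The expected number of visits to a square around the origin is accordingly finite or infinite. ∎

## 4. Gap weights and the wall

For $n\ge2$ and $x,y\in\Omega^a$, define
$$
K_n^a(x,y)=\int_{(\Omega^a)^{n-2}}\prod_{i=0}^{n-1}f(\Delta\varphi_i)\,d\varphi_1\cdots d\varphi_{n-2},
$$
where $\varphi_{-1}=x$, $\varphi_0=0$, $\varphi_{n-1}=y$ and $\varphi_n=0$.

Summation by parts gives $\sum_{k=0}^{n-1}\Delta\varphi_k\,(1-k/n,k/n)=(x,-y)$. The map $(\varphi_1,\dots,\varphi_{n-2})\mapsto(\Delta\varphi_2,\dots,\Delta\varphi_{n-1})$ is triangular with determinant one. So (3) yields
$$
nK_n^{\rm w}(x,y)\le nK_n^{\rm p}(x,y)=p_n(x,-y).\tag{9}
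$$
Subtracting an affine function from $\varphi$ and using (5), we get, for arbitrary values of $\varphi_{-1},\varphi_0,\varphi_{n-1},\varphi_n$,
$$
\int_{\mathbb R^{n-2}}\prod_{i=0}^{n-1}f(\Delta\varphi_i)\,d\varphi_1\cdots d\varphi_{n-2}\le\frac{C}{n^2s(\sqrt n)}.\tag{10}
$$

Let $\pi_n=\mathbb P(A_1,\dots,A_n\ge0)$, with $\pi_0=1$. If $\varphi_{-1}=x$ and $\varphi_0=0$, then $\prod_{i=0}^{h-1}f(\Delta\varphi_i)$ is the density of $(A_k-kx)_{1\le k\le h}$. Hence, for $x\ge0$,
$$
\int_{[0,\infty)^h}\prod_{i=0}^{h-1}f(\Delta\varphi_i)\,d\varphi_1\cdots d\varphi_h\le\pi_h.\tag{11}
$$

The next lemma applies the argument of Dembo, Ding and Gao [4, §3.1] to truncated steps, which need not be centred.

**Lemma 10.** *For $n\ge1$ and $x\ge1$,*
$$
\pi_n\le n\,\mathbb P(|X|>x)+C\Big(\sqrt{s(x)/n}+|m(x)|\Big)^{1/2}.
$$

*Proof.* Replacing every $X_i$ by $X_i^{[x]}$ changes $\pi_n$ by at most $n\,\mathbb P(|X|>x)$. For the rest of this proof, all symbols refer to the truncated steps.

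For $1\le k\le n$, let $A'$ be the integrated walk with steps $X_{k+2},\dots,X_{n+1}$. Let $A''$ be the integrated walk with steps $X_k,X_{k-1},\dots,X_2$. Let $D_k$ be the event that both stay nonnegative. It is independent of $X_{k+1}$ and has probability at least $\pi_n^2$. For real $t$ and admissible $r\ge1$,
$$
A_{k+r}-A_k-rt=r(S_{k+1}-t)+A'_{r-1},\qquad
A_{k-r}-A_k+rt=r(t-S_k)+A''_{r-1}.
$$
So if $D_k$ occurs and $S_k<t<S_{k+1}$, then $k$ is the unique minimiser of $i\mapsto A_i-it$ on $\{0,\dots,n+1\}$. These intervals of values of $t$ are therefore disjoint for different $k$, and
$$
\sum_{k=1}^nX_{k+1}^+\mathbf 1_{D_k}\le2\max_{i\le n+1}|S_i| .
$$
Take expectations, using $\mathbb E(X^{[x]})^+\ge\mathbb E(X^{[1]})^+>0$ and Doob's inequality. This gives $n\pi_n^2\le C(\sqrt{n\,s(x)}+n|m(x)|)$. ∎

**Proposition 11.** $\displaystyle\sup_{x,y\ge0}\sum_{n\ge2}nK_n^{\rm w}(x,y)<\infty$.

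*Proof.* The terms $n=2,3$ are bounded. By (9) and Lemmas 5 and 7, the blocks $4^j\le n<4^{j+1}$ with $j$ $8$-bad have a bounded total.

Let $j$ be $8$-good, with level $k$, and put $h=4^j/2$. Apply (11) to the first $h$ factors of $K_n^{\rm w}$ and (10) to the others. Since $s(x/2)\ge s(x)/4$, block $j$ contributes at most $C\pi_h/s_j\le C\pi_h/H_j$.

Now apply Lemma 10 with truncation level $2^{j+k}$. By (8), $H_{j+k}\le2H_j$, so
$$
\sqrt{s(2^{j+k})/h}+|m(2^{j+k})|\le CH_j2^{-j}.
$$
By (7), $h\,\mathbb P(|X|>2^{j+k})\le C4^{-k}(H_{j+k+1}-H_{j+k-1})$. Hence
$$
\frac{\pi_h}{H_j}\le C\,8^{-k}\,(H_{j+k+1}-H_{j+k-1})+C\,2^{-j/2}.
$$
Every good $j$ of level $k$ satisfies $H_{j+k+1}\le C2^k$. By telescoping, the first terms sum to at most $C4^{-k}$ over these $j$. Summing over $k$, and summing the second terms over $j$, finishes the proof. ∎

## 5. Proof of Theorem 1

### The transfer operator

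We omit the index $a$ when possible. The *state* at a contact time $t$ is $\varphi_{t-1}$. The state spaces are $E^{\rm p}=\mathbb R$ and $E^{\rm w}=[0,x_*)$, where $x_*=\sup\{x:f(x)>0\}$. In the wetting model a state $x\ge x_*$ carries no weight, because the next factor $f(x+\varphi_{t+1})$ vanishes.

On $L^2(E,\mu)$, with $\mu=\delta_0+dx$, define
$$
K_1\psi(x)=f(x)\psi(0),\qquad K_n\psi(x)=\int_EK_n(x,y)\psi(y)\,dy\quad(n\ge2),
$$
and put $B_\lambda=\sum_{n\ge1}e^{-\lambda n}K_n$ for $\lambda\ge0$.

Let $n\ge2$. By (5), (6) and (9), the kernel $K_n$ is at most $Cn^{-2}$, and its total mass under $\mu(dx)\,dy$ is at most $C/n$. Its row integrals $\int K_n(x,y)\,dy$ and column integrals $\int K_n(x,y)\,\mu(dx)$ are at most $Cn^{-3/2}$. These two functions therefore have $L^2$ norm at most $Cn^{-5/4}$. Consequently
$$
\|K_n\|_{\rm HS}\le Cn^{-3/2},\qquad
\|K_n\|_{L^2\to L^1}+\|K_n^*\|_{L^2\to L^1}+\|K_n\mathbf 1\|_2\le Cn^{-5/4}.\tag{12}
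$$
These bounds also hold for $n=1$. Thus $B_\lambda$ is compact, norm-continuous on $[0,\infty)$ and analytic on $(0,\infty)$.

We next check irreducibility. Fix $x,y\in E$ with $y\neq0$, and choose $\eta>0$ such that $f>0$ on $[-\eta,\eta]$. Choose $\varphi_1$ with $f(x+\varphi_1)>0$, taking $\varphi_1>0$ in the wetting case. Consider sequences of slopes $\gamma_1,\dots,\gamma_n$ with
$$
\gamma_1=\varphi_1,\qquad\gamma_n=-y,\qquad|\gamma_{i+1}-\gamma_i|\le\eta,
$$
required to be nonincreasing in the wetting case. They form a convex set. For large $n$, this set contains sequences with positive sum and with negative sum, hence one with sum zero.

The resulting path has positive weight. In the wetting case it is concave, so it is strictly positive between its endpoints. By continuity, $K_n(x,y)>0$. Together with the formula for $K_1$, this shows that $B_\lambda^2$ maps every nonzero nonnegative function to a strictly positive one.

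We use the Perron–Frobenius theorem in the following form [10, Chapter V, §§5–6]. An irreducible compact operator on $L^2(\mu)$ with a nonnegative kernel has positive spectral radius. This radius is an algebraically simple eigenvalue, and its left and right eigenfunctions are $\mu$-almost everywhere positive.

Let $\rho(\lambda)$, $w_\lambda$ and $v_\lambda$ be the spectral radius and the left and right eigenfunctions of $B_\lambda$. Normalise them by $v_\lambda(0)=\langle w_\lambda,v_\lambda\rangle=1$. By perturbation theory for simple eigenvalues [8, Chapters IV and VII], $\rho$ and $\lambda\mapsto v_\lambda\in L^2$ are continuous on $[0,\infty)$. Moreover, $\rho$ is analytic on $(0,\infty)$, with
$$
\rho'(\lambda)=-\sum_nne^{-\lambda n}\langle w_\lambda,K_nv_\lambda\rangle<0 .
$$
Since $e^{-\lambda}K_1\le B_\lambda\le e^{-\lambda}B_0$, we have
$$
f(0)e^{-\lambda}\le\rho(\lambda)\le\rho(0)e^{-\lambda}.\tag{13}
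$$
The eigenvalue equations and (12) also give
$$
w_0\in L^1(\mu),\qquad v_\lambda\to v_0\ \text{ in }L^1(\mu)\quad(\lambda\downarrow0).\tag{14}
$$

### Part 1

We first show that
$$
\liminf_NN^{-1}\log Z_N^{\rm w}(0)\ge0.\tag{15}
$$
Choose continuous compactly supported functions $0\le f_k\uparrow f$ with $f_1(0)>0$. Let $\theta_k$ minimise $M_k(\theta)=\int e^{\theta x}f_k(x)\,dx$. The density $e^{\theta_kx}f_k(x)/M_k(\theta_k)$ satisfies (CD). Its wetting partition function at $\varepsilon=0$ therefore has a polynomial lower bound, by [2, (2.14)]. Since $\sum_i\Delta\varphi_i=0$, the left side of (15) is at least $\log M_k(\theta_k)$.

The sequence $\theta_k$ is bounded, because $M_1(\theta_k)\le M_k(\theta_k)\le1$ and $M_1(\theta)\to\infty$ as $|\theta|\to\infty$. Along a convergent subsequence, Fatou's lemma and (A) give $\liminf M_k(\theta_k)\ge1$. This proves (15).

Now let $\varepsilon>0$ and $\chi=\mathbf 1_{\{0\}}$. Put $U_0=1$ and
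$$
U_M=\sum_{r\ge1}\varepsilon^r\sum_{n_1+\dots+n_r=M}\langle\chi,K_{n_1}\cdots K_{n_r}\chi\rangle .
$$
Expanding over the contact set gives $U_{N+1}=\varepsilon^2Z_N(\varepsilon)$. The sequence $U_M$ is positive and supermultiplicative. Hence $F(\varepsilon)$ exists, and it is the abscissa of convergence in $\lambda$ of
$$
\mathcal U(\varepsilon,\lambda)=\sum_{M\ge0}e^{-\lambda M}U_M .
$$
For $\lambda\ge0$ we have $\mathcal U(\varepsilon,\lambda)=\sum_{r\ge0}\varepsilon^r\langle\chi,B_\lambda^r\chi\rangle$. This power series in $\varepsilon$ converges for $\varepsilon<1/\rho(\lambda)$. Its sum has a simple pole at $1/\rho(\lambda)$, because $v_\lambda(0)w_\lambda(0)>0$. It therefore diverges for $\varepsilon\ge1/\rho(\lambda)$.

Combining this with (15), we get
$$
\varepsilon_c=\frac1{\rho(0)},\qquad F=0\ \text{ on }[0,\varepsilon_c],\qquad\rho(F(\varepsilon))=\frac1\varepsilon\ \text{ for }\varepsilon\ge\varepsilon_c.\tag{16}
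$$
The case $\varepsilon=0$ follows by monotonicity. Analyticity follows from $\rho'<0$, and the behaviour at infinity follows from (13).

Finally, extend $v_0^{\rm w}$ by zero to $\mathbb R$. Then $B_0^{\rm p}v_0^{\rm w}\ge\rho^{\rm w}(0)v_0^{\rm w}$, with strict inequality on $(-\infty,0)$. Pairing with $w_0^{\rm p}$ gives $\rho^{\rm p}(0)>\rho^{\rm w}(0)$, that is, $\varepsilon_c^{\rm p}<\varepsilon_c^{\rm w}$.

### Parts 2 and 3

Evaluating $\langle w_0,(B_0-B_\lambda)v_\lambda\rangle$ in two ways gives
$$
\frac{\rho(0)-\rho(\lambda)}\lambda\langle w_0,v_\lambda\rangle
=\frac{1-e^{-\lambda}}\lambda\langle w_0,f\rangle+\iint w_0(x)\Gamma_\lambda(x,y)v_\lambda(y)\,\mu(dx)\,dy,\tag{17}
$$
where
$$
\Gamma_\lambda(x,y)=\sum_{n\ge2}\frac{1-e^{-\lambda n}}{\lambda n}\;nK_n(x,y).
$$

Suppose first that $a=\mathrm w$, or that $a=\mathrm p$ and $I(\infty)<\infty$. By Proposition 11 or Proposition 4, respectively, $\Gamma_\lambda$ increases to a bounded function as $\lambda\downarrow0$. By (14), the right side of (17) has a finite positive limit. Then (16) shows that $F(\varepsilon_c+\delta)/\delta$ has a finite positive limit, as required.

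Suppose now that $a=\mathrm p$ and $I(\infty)=\infty$. For $t>0$,
$$
\big|(1-e^{-t})/t-\mathbf 1_{\{t\le1\}}\big|\le\min(t,1/t).
$$
Since $p_n\le C/n$, it follows that $\Gamma_\lambda(x,y)=G_{1/\lambda}(x,-y)+O(1)$, uniformly in $x,y$. By Proposition 4, $\Gamma_\lambda/I(\lambda^{-1/2})$ is uniformly bounded for small $\lambda$ and converges pointwise to $2\sqrt3/\pi$. So (14), (17) and dominated convergence give
$$
\rho(0)-\rho(\lambda)\sim D\lambda I(\lambda^{-1/2}),\qquad
D=\frac{2\sqrt3}\pi\int w_0\,d\mu\int v_0(y)\,dy\in(0,\infty).
$$
Take $\lambda=F(\varepsilon_c+\delta)$. By (16), $\delta\sim\varepsilon_c^2D\lambda I(\lambda^{-1/2})$. Since $H\ge H(1)$ on $[1,\infty)$,
$$
|I(\lambda^{-1/2})-I(\delta^{-1/2})|\le C|\log(\delta/\lambda)|=O\big(\log I(\lambda^{-1/2})\big).
$$
Thus $I(\lambda^{-1/2})\sim I(\delta^{-1/2})$, which proves part 2 with $\kappa_{\rm p}=1/(\varepsilon_c^2D)$. Part 3 follows from part 2 and Corollary 9.

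### Part 4

Put $\kappa=F'_+(\varepsilon_c)$. For $\eta,t>0$,
$$
\mathbb P_{\varepsilon_c,N}(\ell_N\ge\eta N)\le e^{-t\eta N}Z_N(\varepsilon_ce^t)/Z_N(\varepsilon_c).
$$
If $\kappa=0$, the right side tends to zero for small fixed $t$, and we are done.

Suppose $\kappa>0$. Cut a configuration at its double zeros, the times $i$ with $\varphi_{i-1}=\varphi_i=0$. Let $q(n,r)\varepsilon^r$ be the total weight of pieces of length $n$ consisting of $r$ gaps between contacts. Put
$$
Q(\varepsilon,\lambda)=\sum_{n,r}q(n,r)\varepsilon^re^{-\lambda n}.
$$
Then $\mathcal U=\sum_{k\ge0}Q^k$. Letting $\varepsilon\uparrow1/\rho(\lambda)$ gives $Q(1/\rho(\lambda),\lambda)=1$. So $q(n,r)\varepsilon_c^r$ is the law of a pair $(T,Y)$, and
$$
\mathbb E\big[(\varepsilon/\varepsilon_c)^Ye^{-F(\varepsilon)T}\big]=1\qquad(\varepsilon\ge\varepsilon_c).\tag{18}
$$
The function $Q(\varepsilon,0)=1-1/\mathcal U(\varepsilon,0)$ extends analytically across $\varepsilon_c$. By Pringsheim's theorem, $Y$ has a finite exponential moment. For $\varepsilon$ close to $\varepsilon_c$, rewrite (18) as
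$$
\mathbb E\big[(\varepsilon/\varepsilon_c)^Y(1-e^{-F(\varepsilon)T})\big]=\mathbb E(\varepsilon/\varepsilon_c)^Y-1 .
$$
Divide by $F(\varepsilon)$ and let $\varepsilon\downarrow\varepsilon_c$. Fatou's lemma gives $\mathbb ET\le\mathbb EY/(\kappa\varepsilon_c)<\infty$. Jensen's inequality in (18) gives $\log(\varepsilon/\varepsilon_c)\,\mathbb EY\le F(\varepsilon)\,\mathbb ET$. Hence $\mathbb EY/\mathbb ET=\kappa\varepsilon_c$.

Under $\mathbb P_{\varepsilon_c,N}$, the pieces are distributed as independent copies of $(T,Y)$, conditioned on the partial sums of the lengths hitting $N+1$. Their total number of gaps is $\ell_N+2$. Since $\mathbb P(T=1)>0$, the renewal theorem shows that the conditioning event has probability tending to $1/\mathbb ET>0$. The law of large numbers now gives $\ell_N/N\to\kappa\varepsilon_c$ in probability. ∎

## 6. Proof of Theorem 2

Assume (CD). We use two published results.

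* $\pi_n\asymp n^{-1/4}$ [4, Theorem 1.1].
* The density of $(S_n/n^{1/2},A_n/n^{3/2})$ converges uniformly to a nondegenerate centred Gaussian density [2, Proposition 2.3]. In particular, $Z_N^{\rm p}(0)\asymp N^{-2}$.

The last assertion of the theorem concerns the ratio $Z_N^{\rm w}(0)/Z_N^{\rm p}(0)$, so it follows from the first. We will repeatedly use that the weight $\prod_if(\Delta\varphi_i)$ is invariant under time reversal, even when $f$ is not symmetric.

### Lower bound

We use the standard decomposition of a bridge into two end pieces and a middle piece. It suffices to consider large $N$. Let $\mathcal P_n=\{A_1,\dots,A_n\ge0\}$.

*Step 1: leaving the wall.* We have
$$
\max_{k\le n}|S_k|\le|X_1|+\sum_{i\ge0:\,2^i<n}\ \max_{2^i<k\le2^{i+1}}|S_k-S_{2^i}| .
$$
The $i$-th summand is independent of $\mathcal P_{2^i}$, and $\mathcal P_n\subset\mathcal P_{2^i}$. Hence
$$
\mathbb E\Big[\max_{k\le n}|S_k|;\mathcal P_n\Big]\le C+C\sum_{2^i<n}2^{i/2}2^{-i/4}\le Cn^{1/4}.
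$$
The events $\mathcal P_n$ and $\{A_n\ge n^{3/2}\}$ are increasing in the steps. By Harris's inequality and the central limit theorem, their intersection has probability at least $cn^{-1/4}$ for large $n$. By Markov's inequality, for a large fixed $R$,
$$
\mathbb P\big(\mathcal P_n,\ n^{3/2}\le A_n\le Rn^{3/2},\ |S_n|\le R\sqrt n\big)\ge cn^{-1/4}.\tag{19}
$$

*Step 2: reaching a prescribed box.* Fix $\eta\in(0,1/4)$. Put $n=\lfloor(1-\eta)N/2\rfloor$ and $h=N-2n$, so $h\sim\eta N$. Define
$$
\mathcal B=\{(z,y):|z-N^{3/2}|<h^{3/2},\ |y|<h^{1/2}\}.
$$
We claim that, for large $N$,
$$
\mathbb P\big(\mathcal P_n,\ (A_n,S_n)\in\mathcal B\big)\ge c_\eta N^{-1/4}.\tag{20}
$$
Apply (19) at time $\lfloor n/2\rfloor$. Rescale time by $N$, heights by $N^{3/2}$ and slopes by $N^{1/2}$. The pair (height, slope) then lies in a fixed compact subset of $(0,\infty)\times\mathbb R$.

From any point of this set, integrated Brownian motion has positive probability of staying strictly positive for time $(1-\eta)/4$ and ending in the limiting box. Indeed, this event is a nonempty open set of Brownian paths. Donsker's theorem, applied along convergent subsequences of starting points, gives a lower bound for the walk that is uniform over the compact set. The Markov property now yields (20).

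*Step 3: joining the end pieces.* Run the field for $n$ steps from each end of $[0,N]$, and require the event in (20) on both sides. It remains to integrate $\prod_{i=n}^{N-n}f(\Delta\varphi_i)$ over the $h-1$ middle heights.

Without the wall, this integral is the density of $(S_{h+1},A_{h+1})$ at a point of size $(O(h^{1/2}),O(h^{3/2}))$, with absolute implied constants. By the local limit theorem, it is at least $c_0h^{-2}$ for large $N$, with $c_0>0$ independent of $\eta$.

A middle path that becomes negative does so within $\lfloor h/2\rfloor$ steps of one of its ends. For the walk started at that end, this requires $\max_{k\le h/2}|A_k|\ge N^{3/2}-2h^{3/2}$. By Markov's inequality, this has probability at most $C\eta^{3/2}$. Bounding the other half of the middle piece by (10), we find that such paths have total weight at most $C\eta^{3/2}h^{-2}$.

Fix $\eta$ so that $C\eta^{3/2}<c_0/2$. Then
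$$
Z_N^{\rm w}(\varepsilon)\ge Z_N^{\rm w}(0)\ge cN^{-1/4}\cdot N^{-2}\cdot N^{-1/4}=cN^{-5/2}.\tag{21}
$$

### Upper bound and location of the contacts

Suppose that $\varphi_0=\varphi_n=0$ and $\varphi_{-1},\varphi_{n+1}\ge0$. Apply (11) to $\lfloor n/3\rfloor$ factors at each end and (10) to the middle. This gives, for all $n\ge1$,
$$
\int_{[0,\infty)^{n-1}}\prod_{i=0}^nf(\Delta\varphi_i)\,d\varphi_1\cdots d\varphi_{n-1}\le C\pi_{\lfloor n/3\rfloor}^2\,n^{-2}\le Cn^{-5/2}.\tag{22}
$$

Fix $\varepsilon<\varepsilon'<\varepsilon_c^{\rm w}$. From now on constants may depend on $\varepsilon$ and $\varepsilon'$. Using the wetting kernels, put $\alpha_0=1$ and
$$
\alpha_t=\sum_{r\ge1}(\varepsilon')^r\sum_{n_1+\dots+n_r=t}(K_{n_1}\cdots K_{n_r}\mathbf 1)(0).
$$
By (12), $B_0\mathbf 1\in L^2(\mu)$. Since $\varepsilon'\rho(0)<1$,
$$
\sum_{t\ge0}\alpha_t=\sum_{r\ge0}(\varepsilon')^r(B_0^r\mathbf 1)(0)<\infty .
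$$

Consider configurations in which $[t,N-t']$ is a longest gap between consecutive zeros in $[0,N]$. Suppose there are $r$ gaps to its left and $r'$ gaps to its right. Then its length is at least $N/(r+r'+1)$, and the total reward is $\varepsilon^{r+r'}$. Also,
$$
(r+r'+1)^{5/2}\,\varepsilon^{r+r'}\le C(\varepsilon')^{r+r'}.
$$
Apply (22) to the longest gap, and reverse time on the part to its right. The total weight of these configurations is at most
$$
CN^{-5/2}\alpha_t\alpha_{t'} .
$$
Summing over $t,t'$ gives $Z_N^{\rm w}(\varepsilon)\le CN^{-5/2}$.

If there is a zero in $[L,N-L]$, then $t\ge L$ or $t'\ge L$. By (21), this event has probability at most $C\sum_{t\ge L}\alpha_t$, which tends to zero as $L\to\infty$. ∎
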